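\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\title{Lines meeting a fixed line and tangent to three quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Megyesi and Sottile found when a line and three spheres in $\R^3$ have infinitely many tangent transversals, and left the complex case open. We settle it: there are exactly two additional kinds of configuration. We then solve the same problem for a line and three arbitrary smooth quadrics in complex projective 3-space, with no genericity assumption. Unless all three quadrics touch along the line, the possible degrees of an irreducible curve of solutions are precisely $1,2,3,4,5,6$ and $8$.
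\end{abstract}

\maketitle

\section*{Introduction}

We find all the ways in which infinitely many lines of complex projective space $\P^3$ can meet a given line and touch three given smooth quadrics. For real spheres, the degenerate instances of such problems are known. They were found by Theobald~\cite{Th} for three lines and a sphere, by Megyesi, Sottile and Theobald~\cite{MST} for two lines and two spheres, by Megyesi and Sottile~\cite{MS} for a line and three spheres, and by Borcea, Goaoc, Lazard and Petitjean~\cite{BGLP1} for four spheres. The survey~\cite{ST} explains their role in visibility computations.

Less is known over $\C$. The quadrics that share a smooth quartic curve of tangents meeting two skew lines were computed in~\cite{MST}, and quadrics that touch a further quadric along conics were studied in~\cite{BGLP2}. The proof in~\cite{MS} depends on reality, and its authors leave the complex classification open even for spheres.

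We begin with that question. Write $x\cdot y$ for the standard bilinear form on $\C^3$ and $x^2$ for $x\cdot x$. A \emph{complex sphere} is the closure in $\P^3$ of a surface $(x-c)^2=\rho$, with centre $c\in\C^3$ and squared radius $\rho\ne0$. A line contained in a quadric counts as tangent to it.

\begin{thm}\label{T:spheres}
Let $\ell$ be any line in $\P^3$ and let $S_1,S_2,S_3$ be distinct complex spheres. The irreducible curves $\sigma$ of common tangents meeting $\ell$ are exactly the following.
\begin{enumerate}
\item[(i)] The spheres share a point $p$ and their tangent plane $\Pi$ there, and $p\in\ell$ or $\ell\subset\Pi$. The curve $\sigma$ is the pencil of lines in $\Pi$ through $p$.
\item[(ii)] The spheres have the same tangent cone from a point of $\ell$ not lying on them, and $\sigma$ rules this cone.
\item[(iii)] The spheres share a smooth conic whose plane contains $\ell$, and $\sigma$ consists of its tangents.
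\item[(iv)] The centres are collinear, and there is a smooth quadric $R\supset\ell$ which each sphere touches along a plane section. The curve $\sigma$ is the ruling of $R$ opposite to $\ell$.
\item[(v)] The spheres have the same centre $c$. The lines of $\sigma$ meet $\ell$, and a general one has a direction $v$ with $v^2=0$ and lies in the plane $(x-c)\cdot v=0$.
\item[(vi)] After a complex isometry, the spheres are three of the four spheres
\[
(x\pm\beta)^2+y^2+z^2=\rho,\qquad x^2+(y\pm i\beta)^2+z^2=\rho-\beta^2,
\]
where $\beta\ne0$, and $\ell$ is the $z$-axis or the line at infinity of the plane $z=0$. The curve $\sigma$ is the elliptic quartic of common tangents meeting both of these lines.
\end{enumerate}
\end{thm}

The affine lines in (v) are not real, and the centres in (vi) cannot all be real. This leaves the four cases of~\cite[Theorem~1]{MS}. The quartic in (vi) is the envelope of two symmetric spheres that appears in~\cite{MST,MS}; our claim is that the list is complete.

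Now replace the spheres by arbitrary smooth quadrics. Choose projective coordinates in which $\ell$ is the $x$-axis. A general line meeting $\ell$ is
\[
x=t+wy,\qquad z=sy,
\]
and tangency to a quadric $Q$ is an equation $F(t,s,w)=0$. Lemma~\ref{L:forms} lists the equations that arise, and shows that $F$ determines $Q$ unless $\ell\subset Q$.

\begin{thm}\label{T:quadrics}
Distinct smooth quadrics $Q_1,Q_2,Q_3\subset\P^3$ have infinitely many common tangents meeting a line $\ell$ if and only if one of the following holds. Moreover, every irreducible curve $\sigma$ of such tangents arises as described.
\begin{enumerate}
\item[(a)] The quadrics and $\sigma$ are as in {\rm(i)}, {\rm(ii)} or {\rm(iii)} of Theorem~\ref{T:spheres}.
\item[(b)] There is a smooth quadric $R\supset\ell$ such that each $Q_i$ equals $R$, or touches $R$ along a smooth conic or along a line of the ruling containing $\ell$. The curve $\sigma$ is the other ruling.
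\item[(c)] Two of the quadrics touch each other along $\ell$, and the lines of $\sigma$ are tangent to these two at points of $\ell$.
\item[(d)] Up to renumbering, projective transformations and duality, the three quadrics belong to one row of Table~\ref{Tab}, and $\sigma$ is a component of the curve in that row.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|r|c|p{4.1cm}|p{9.2cm}|}\hline
&Deg.&Curve&Quadrics\\\hline
1&3&$w=0$, $s=t^2$&
$(w-\lambda(s-c))^2=\lambda^2(t^2-c)(s-c)$;\newline
$(w-\lambda t(s-c))^2=\lambda^2(t^2-c)s(s-c)$\\\hline
2&4&$w=0$, $\Phi(t,s)=0$,\newline $\Phi$ of bidegree $(2,2)$&
those with $F(t,s,0)$ proportional to $\Phi$, listed in Remark~\ref{R:row2}\\\hline
3&4&$s=t$, $w^2=h(t)$&
$(w-\lambda(t-s))^2=f(t)g(s)$ with $f(t)g(t)=h(t)$; \ $(t-s)^2=0$\\\hline
4&4&$ts=1$, $w=t^2+s^2$&
$w=t^2+s^2+\lambda(ts-1)$; \ $tsw=t^2+s^2+\lambda ts(ts-1)$;\newline $(ts-1)^2=0$\\\hline
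5&4&$w=q(t,s)$, $q'(t,s)=0$&$w=q+\lambda q'$\\\hline
6&4&$w=t^2$, $t^2+s^2=1$&
$w=t^2+\lambda(t^2+s^2-1)$; \ $(w-\lambda)^2=(t^2-\lambda)(1-\lambda-s^2)$\\\hline
7&4&a rational normal quartic with $\deg t=1$, $\deg s=3$&
one for each pair of critical values of $s$, constructed in Section~\ref{S:quartic}\\\hline
8&5&$w=t^2$, $l(t)s^2=h(t)$&
$(w-(r+\tau)t+r\tau)^2=l(t)(t-\tau)(s^2-c)$,\newline
where $h-cl=(t-r)^2(t-\tau)$\\\hline
9&5&$w=t^2$,\newline $t((s+t)^2+t^2-a)=1$&
$(2w+ts+ct+cs-c^2)^2=(c^2-t^2)((s-c)^2+2/c)$,\newline where $c^3=ac+1$\\\hline
10&6&$F_1=F_2=F_3=0$&
$F_1=(w-sl)^2-sf_1k_1$, \ $F_2=(w-l)^2-f_2k_2$,\newline
$F_3=w^2-sf_3$, \ where $f_1k_1-f_2k_2=(s-1)(l^2-f_3)$\\\hline
11&6&$(L_0:L_1:L_2:w)=$\newline $(x^3-1:x^2:x:x^3+1)$,\newline $x\in\P^1$&
$(r^2w-L_1-r^4L_2)^2=T_rT_{-r}$,\newline
where $T_r=r^2L_0-(2r^3+1)L_1+(r^4+2r)L_2$;\newline
$\lambda((w-L_0)L_1-2L_2^2)+\mu((w+L_0)L_2-2L_1^2)=0$\\\hline
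12&8&$F_1=F_2=0$&
$F_i=(w-\mu_iL)^2-(\mu_i-\mu_j)(\mu_i-\mu_k)f_ig_i$,\newline
where $\{i,j,k\}=\{1,2,3\}$ and $f_1g_1+f_2g_2+f_3g_3=L^2$\\\hline
13&8&$F_1=F_2=0$&
$F_1=(w-1)^2-(t^2-a_1)(s^2-b_1)$,\newline
$F_2=(w+1)^2-(t^2-a_2)(s^2-b_2)$, \ $F_3=F_1-F_2$\\\hline
\end{tabular}
\medskip
\caption{The configurations of Theorem~\ref{T:quadrics}(d).}\label{Tab}
\end{table}

In the table, $L$ and the linearly independent $L_0,L_1,L_2$ are combinations of $1,t,s,ts$. The polynomials $f,f_i$ in $t$, $g,g_i$ in $s$, and $q,q'$ in $t,s$ have degree at most 2, while $l(t)$ and $k_i(s)$ have degree at most 1. Rows 10, 12 and 13 display the triple itself. In the other rows one fixes the curve and takes any three of the quadrics listed. Throughout, the parameters must be such that each equation has one of the forms in Lemma~\ref{L:forms}.

\begin{cor}\label{C:degrees}
If the three quadrics do not all touch along $\ell$, then $\sigma$ has degree $1,2,3,4,5,6$ or $8$. Each of these degrees occurs.
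\end{cor}

We do not treat singular quadrics, or four quadrics. As in~\cite{MS}, we study $\sigma$ through the lines it has through a point of $\ell$ and in a plane through $\ell$. These are the fibres of the functions $t$ and $s$, and each quadric restricts their ramification. Section~1 sets this up and Section~2 proves Theorem~\ref{T:spheres}. Section~3 reduces Theorem~\ref{T:quadrics} to certain quintics and sextics, which are classified in Section~4.

\section{Pl\"ucker coordinates for lines meeting a fixed line}

\subsection{The cone of transversals}
Let $\ell$ be the line $x_2=x_3=0$. Any other line meeting $\ell$ is spanned by points $(t_0,t_1,0,0)$ and $(u_0,u_1,s_0,s_1)$. It has $p_{23}=0$, and its other Pl\"ucker coordinates are the four products $t_is_j$ and $w=t_0u_1-t_1u_0$. So the lines meeting $\ell$ form a quadric cone $X\subset\P^4$ with vertex $\ell$. The point $t\in\P^1$ records where a line meets $\ell$, and $s\in\P^1$ records the plane it spans with $\ell$.

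We usually set $t_0=s_0=1$, so that the coordinates of $\P^4$ are $1,t,s,ts,w$. A combination of the first four is a \emph{bilinear form}. Polynomials are always read as binary forms of the appropriate degree, and so may have roots at infinity.

Projective transformations preserving $\ell$ allow arbitrary linear changes of $(t_0,t_1)$ and of $(s_0,s_1)$, and the substitutions $w\mapsto\lambda w+L$ with $\lambda\neq0$ and $L$ bilinear. Exchanging $t$ and $s$ preserves the Pl\"ucker relation and is induced by a duality.

\begin{lemma}\label{L:forms}
The tangents to a smooth quadric $Q$ are cut out on $X$ by a quadratic form $F$ of one of the following kinds, and all such forms occur.
\begin{enumerate}
\item[(i)] If $Q$ meets $\ell$ in two points, then $F=(w-L)^2-f(t)g(s)$. Here $L$ is bilinear and each of $f,g$ is a binary quadratic form with distinct roots.
\item[(ii)] Suppose that $Q$ meets $\ell$ only at $t=\tau$, with tangent plane $s=\pi$. In coordinates with $\tau=\pi=\infty$, we have $F=w-L-\alpha t^2-\beta s^2$ with $\alpha\beta\ne0$.
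\item[(iii)] If $\ell\subset Q$, then $F=B^2$, where the irreducible bilinear form $B$ pairs each point of $\ell$ with its tangent plane.
\end{enumerate}
In {\rm(i)} and {\rm(ii)}, $F$ is irreducible and determines $Q$.
\end{lemma}

\begin{proof}
Completing squares puts $Q$ in the respective forms
\[
f(x_0,x_1)+g(x_2,x_3),\qquad x_0^2+2\lambda x_1x_2+\mu x_3^2,\qquad 2B(x_0,x_1;x_2,x_3),
\]
where we may scale so that $\det f=-1$. The discriminants of their restrictions to the line $(t,s,w)$ are $w^2-f(t)g(s)$, $\lambda^2t^2-\mu s^2-2\lambda w$ and $B(t,s)^2$. The first two are irreducible. In those cases a general plane through $\ell$ meets $Q$ in a smooth conic, which is determined by its tangents.
\end{proof}

We call $Q$ a \emph{secant quadric} in case (i), and a \emph{tangent quadric} with \emph{flag} $(\tau,\pi)$ in case (ii).

\subsection{Curves on the cone}
Let $\sigma\subset X$ be an irreducible curve. A smooth quadric is \emph{inscribed} in $\sigma$ if it is tangent to every line of $\sigma$.

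\begin{rem}\label{R:flat}
The lines of $\sigma$ are concurrent or coplanar exactly when $t$ or $s$ is constant on $\sigma$. The tangents to $Q$ through a point $p$ form an irreducible quadric cone if $p\notin Q$, and a pencil in the tangent plane if $p\in Q$. By this and the dual statement, a curve with $t$ or $s$ constant and three inscribed quadrics is as in (i)--(iii) of Theorem~\ref{T:spheres}.
\end{rem}

\emph{From now on, $t$ and $s$ are nonconstant on $\sigma$.} They define maps from the normalization $C$ of $\sigma$ to $\P^1$, whose fibres have divisor classes $\mathsf T$ and $\mathsf S$. The \emph{type} of $\sigma$ is $(\deg t,\deg s)$. Let $Z$ be the divisor of poles of $w$, viewed as a rational section of $\mathsf T+\mathsf S$. Then
\[
\deg\sigma=\deg t+\deg s+\deg Z .
\]
Note that if $t$ and $s$ have two fibres in common, then $s$ is a fractional linear function of $t$, and so $\sigma$ lies in a hyperplane.

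\begin{lemma}\label{L:div}
Let $Q$ be inscribed in $\sigma$.
\begin{enumerate}
\item[(i)] If $Q$ is secant, then $Z=0$ and $t^*f+s^*g=2D$, where $D$ is cut out by $w-L$. Thus $t^*f$ and $s^*g$ have the same set $N$ of points of odd multiplicity. If $\sigma$ spans $\P^4$, then the roots of $f$ and $g$ determine $Q$.
\item[(ii)] If $Q$ is tangent with flag $(\tau,\pi)$, then $Z=|t^*\tau-s^*\pi|$, the absolute value being taken coefficientwise. When $\tau=\pi=\infty$, the functions $(t,s)$ map $C$ birationally onto a plane curve of degree $\frac12\deg\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $(w-L)^2=fg$; the roots of $f$ and $g$ determine $w-L$ on $\sigma$ up to a scalar. In (ii) we have
\[
w-L=\alpha t_1^2\,s_0/t_0+\beta s_1^2\,t_0/s_0 .
\]
At a point where $t_0$ and $s_0$ vanish to orders $i$ and $j$, this has a pole of order exactly $|i-j|$. It also shows that $w\in\C(t,s)$. The degree of the plane curve is that of $\max(t^*\tau,s^*\pi)=\frac12(t^*\tau+s^*\pi+Z)$.
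\end{proof}

\section{Lines meeting a fixed line and tangent to three complex spheres}

We prove Theorem~\ref{T:spheres}. The lines in (i)--(iv) are clearly common tangents. For (vi), consider the line through $(0,0,t)$ with direction $(\cos\theta,\sin\theta,0)$. Its squared distances from $(\pm\beta,0,0)$ and $(0,\pm i\beta,0)$ are $t^2+\beta^2\sin^2\theta$ and $t^2-\beta^2\cos^2\theta$, which differ by $\beta^2$. So the four spheres impose the same condition. With $s=\tan\theta$ it is the smooth $(2,2)$-curve $t^2(1+s^2)=\rho+(\rho-\beta^2)s^2$.

Conversely, let the spheres $S_i=(x-c_i)^2-\rho_i$ be inscribed in $\sigma$. By Remark~\ref{R:flat} we assume that the lines of $\sigma$ are neither concurrent nor coplanar. In particular, the generic one is an affine line $p+\lambda v$.

If $v^2=0$, then tangency to $S_i$ means $(c_i-p)\cdot v=0$. Two distinct centres would confine $v$ to at most two directions, making the lines parallel. So we are in case (v), whose lines are common tangents by the same criterion.

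Otherwise we adjoin a square root to $\C(\sigma)$ and take $v^2=1$. Tangency then says that
\[
S_i(p+\lambda v)=(\lambda-u_i)^2,\qquad u_i=(c_i-p)\cdot v .
\]
The products $u_iu_j$ lie in $\C(\sigma)$. The $u_i$ are distinct, since $u_i=u_j$ would put every line in the plane $S_i=S_j$.

\begin{lemma}\label{L:const}
If all the differences $u_i-u_j$ are constant, then {\rm(iv)} holds.
\end{lemma}

\begin{proof}
Set $\delta_i=u_i-u_1$. The affine function $h=(S_1-S_2+\delta_2^2)/(2\delta_2)$ restricts to $\lambda-u_1$ on each line. So the lines lie on the three quadrics $S_i-(h-\delta_i)^2$. These have rank at least 3, and are smooth because the lines are not concurrent. They therefore define one surface $R$. Their quadratic parts agree, so they are the same polynomial. Comparing linear terms gives $c_i=c_1+\delta_i\nabla h$.
\end{proof}

\begin{lemma}\label{L:orth}
Let $y_1,\dots,y_k$, with $k=2$ or $3$, be vectors in a nondegenerate $k$-dimensional quadratic space over $\C(t)$. Let $v$ be a unit vector over an extension field, such that $(y_i\cdot v)(y_j\cdot v)\in\C(t)$ exactly when $i=j$. Then the $y_i$ form an orthogonal basis, and $\sum(y_i\cdot v)^2/y_i^2=1$.
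\end{lemma}

\begin{proof}
Square roots of elements in distinct square classes are linearly independent. So the $y_i\cdot v$ are independent over $\C(t)$, and the $y_i$ form a basis. If $(G^{ij})$ is the inverse of its Gram matrix, then $1=\sum G^{ij}(y_i\cdot v)(y_j\cdot v)$. The products with $i<j$, together with $1$, are also independent. Hence $G^{ij}=0$ for $i\neq j$.
\end{proof}

\subsection{The line $\ell$ is not at infinity}
Let $\ell=\C e$ with $e^2\in\{0,1\}$, and take $p=te$. Then
\[
u_i^2=P_i(t):=e^2t^2-2(c_i\cdot e)t+c_i^2-\rho_i .
\]
We count $0$ as a square. Some product $P_iP_j$ with $i\ne j$ is a square. For otherwise the vectors $c_i-te$ are mutually orthogonal by Lemma~\ref{L:orth}. That gives $e^2=0$ and $(c_i+c_j)\cdot e=0$ for all $i\neq j$, so every $P_i$ is constant, a contradiction.

\medskip\noindent{\bf Case 1: every $P_i$ is a square.}
If $e^2=0$, the $u_i$ are constant and Lemma~\ref{L:const} applies. If $e^2=1$, then $u_i=\epsilon_i(h_i-t)$ with $h_i=c_i\cdot e$ and $\epsilon_i=\pm1$. The lemma applies again when the signs agree, so suppose that they are $1,1,-1$.

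Write $v=v'+\zeta e$ with $v'\cdot e=0$. We have $\zeta\ne\pm1$, as $v'^2=0$ would make the lines coplanar. The vector $y=v'/(1-\zeta)$ has $y^2=(1+\zeta)/(1-\zeta)$, and our equations become
\[
c_1\cdot y=h_1-t,\qquad c_2\cdot y=h_2-t,\qquad c_3\cdot y=(t-h_3)\,y^2 .
\]
As $h_1\ne h_2$, the first two confine $y$ to a line of $e^\perp$ missing the origin. On this line $t$ and $y^2$ are nonconstant polynomials, so the third equation fails by degree.

\medskip\noindent{\bf Case 2: some $P_i$ is not a square.}
Number the spheres so that $P_1P_2$ is a square. We claim that $P_1$ and $P_2$ are linearly dependent. If not, then $e^2=1$ and they are distinct squares. So $S_1$ and $S_2$ touch $\ell$ at different points, while $S_3$ is secant. By Lemma~\ref{L:div}, $Z=0$, the maps $t$ and $s$ share two fibres, and $\C(\sigma)=\C(t,s)=\C(t)$. But then $u_1u_3\in\C(t)$ and $P_3$ is a square. This proves the claim.

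We may thus assume that $u_1\ne0$ and $u_2=\kappa u_1$ with a constant $\kappa\ne1$. Define $m,b,g,d$ by
\[
c_1=m+b,\qquad c_2=m+\kappa b,\qquad c_3=m+g,\qquad d=m-te .
\]
Then $d\cdot v=0$, $b\cdot v=u_1$ and $g\cdot v=u_3$.

Suppose that $P_1P_3$ is a square. Then $P_1$ is not a square, so $u_3=\kappa'u_1$ with $1,\kappa,\kappa'$ distinct constants. If $e^2=1$, leading coefficients give $\kappa^2=\kappa'^2=1$, which is impossible. If $e^2=0$, then $P_1$ has degree 1. Leading coefficients now show that $n=g-\kappa'b$ satisfies
\[
n\cdot e=(\kappa'-1)(\kappa'-\kappa)\,c_1\cdot e\ne0 .
\]
Hence $(n\times d)^2=n^2d^2-(n\cdot d)^2$ has degree 2. As $v$ is orthogonal to $n$ and $d$, we have $P_1\,(n\times d)^2=(b\cdot(n\times d))^2$, which is impossible in odd degree.

So $P_1P_3$ is not a square. Also $d^2\ne0$: otherwise $e^2=0$, $m\in\C e$ and $e\cdot v=0$, and the lines lie in $e^\perp$. Apply Lemma~\ref{L:orth} to the orthogonal projections $b',g'$ of $b,g$ to $d^\perp$. We obtain
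\begin{equation}\label{E:two}
(b\cdot g)\,d^2=(b\cdot d)(g\cdot d),\qquad \frac{P_1}{b'^2}+\frac{P_3}{g'^2}=1,
\end{equation}
where $b'^2=b^2-(b\cdot d)^2/d^2$, and likewise for $g'$. These equations are symmetric in $(b,S_1)$ and $(g,S_3)$.

\smallskip\emph{Suppose that $e^2=1$.} Choose the origin so that $m\cdot e=0$. We have $\kappa=-1$ and $P_1=P_2$, so $b\cdot e=0$. By degree, both sides of the first equation vanish. Thus $b\cdot g=0$, and one of $b,g$ is orthogonal to both $m$ and $e$. The conclusion~\eqref{E:concl} below is symmetric, so say it is $b$. Then $b^2=b'^2\neq0$ and $P_1=d^2+b^2-\rho_1$, and the second equation reads
\[
b^2d^2P_3=(\rho_1-d^2)(g\times d)^2 .
\]
As $g\times d$ is parallel to $b$, the last factor is the square of a polynomial of degree at most 1. It is divisible by $d^2=t^2+m^2$, because $\rho_1\ne0$. Hence $m^2=0$, and so $m=0$, being orthogonal to $b$ and $e$. It follows that $P_3=t^2-\rho_1$, and that
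\begin{equation}\label{E:concl}
m=0,\qquad b\cdot e=g\cdot e=b\cdot g=0,\qquad \rho_1-\rho_3=b^2=-g^2 .
\end{equation}
Finally $c_2=-b$, $\rho_2=\rho_1$ and $e\cdot v=0$. This is case (vi).

\smallskip\emph{Suppose that $e^2=0$.} The coefficient of $t^2$ in the first equation of~\eqref{E:two} lets us assume that $b\cdot e=0$.

If $m\cdot e=0$, then $d^2$ and $P_1$ are nonzero constants. So $P_3$ is nonconstant and $g\cdot e\neq0$. The first equation gives $b\cdot m=b\cdot g=0$. Since $e,m,g$ is a basis, $b=0$, which is false.

If $m\cdot e\ne0$, then $P_1/b'^2$ has a pole at $t=\infty$. So does $P_3/g'^2$, and this forces $g\cdot e=0$. The first equation now gives $b\cdot g=0$ and, by symmetry, $b\cdot m=0$. Then $b^2=b'^2\ne0$, so $g\in\C e$. The two fractions in~\eqref{E:two} have poles of orders 1 and 2 at infinity, a contradiction.

\subsection{The line $\ell$ is at infinity}
Suppose first that $\ell$ is not tangent to the conic in which the spheres meet the plane at infinity. We may take the planes through $\ell$ to be $z=s$. Write $c_i=(c_i',h_i)\in\C^2\times\C$. In its plane, the generic line is $n\cdot x=\delta$ with $n$ a nonconstant unit vector. Tangency says that $\nu_i=n\cdot c_i'-\delta$ satisfies
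\[
\nu_i^2=G_i(s):=\rho_i-(s-h_i)^2 .
\]
Distinct polynomials $G_i$ lie in distinct square classes. The $\nu_i$ are distinct, as $\nu_i=\nu_j$ gives $c_i'=c_j'$ and $G_i=G_j$.

If the $G_i$ are all distinct, then the $\nu_i$ are independent and the $c_i'$ are not collinear. So $n=\sum\nu_in_i$, where the $n_i$ are the gradients of the barycentric coordinates. As in Lemma~\ref{L:orth}, $n^2=1$ gives $n_i\cdot n_j=0$ for $i\ne j$. Since $\sum n_i=0$, also $n_i^2=0$. This is absurd, as the $n_i$ span $\C^2$.

So we may assume that $G_1=G_2$. Then $\nu_2=-\nu_1$ and $G_3\ne G_1$. Translate so that $c_1=-c_2=(b,0)$, which makes $\delta=0$, and put $g=c_3'$. Lemma~\ref{L:orth}, over $\C(s)$, gives $b\cdot g=0$ and $G_1/b^2+G_3/g^2=1$. Hence $g^2=-b^2$, $h_3=0$ and $\rho_1-\rho_3=b^2$. This is case (vi).

It remains to treat a line $\ell$ tangent to the conic at infinity. Use coordinates in which the quadratic form is $xy+z^2$ and the planes through $\ell$ are $y=s$. The line $y=s$, $x=2tz+w$ is tangent to the sphere with centre $(a_i,b_i,h_i)$ when
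\[
w-t^2s=a_i-2h_it-b_it^2+\frac{\rho_i}{s-b_i}.
\]
Suppose that $b_3$ differs from $b_1$ and $b_2$. Comparing the third equation with the first shows that $t$ has a pole at every point of $C$ where $s=b_3$. Comparing the first two there gives $b_1=b_2$ and $h_1=h_2$. As $s$ is nonconstant, it follows that $S_1=S_2$. Hence all the $b_i$ are equal. Now $v=(2t,0,1)$ gives $u_i-u_j=h_i-h_j$, and Lemma~\ref{L:const} completes the proof of Theorem~\ref{T:spheres}.

\section{Curves with three inscribed quadrics}

Let $Q_1,Q_2,Q_3$ be inscribed in $\sigma$, with forms $F_1,F_2,F_3$, and let $H\subset\P^4$ be the span of $\sigma$. We index the data of Lemma~\ref{L:forms} accordingly.

If two of the quadrics contain $\ell$, then their irreducible forms $B$ vanish on the same curve of $\P^1\times\P^1$. So they are proportional, which is case (c). We assume henceforth that at most one quadric contains $\ell$.

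Only the necessity in Theorem~\ref{T:quadrics} needs a long argument. Sufficiency is clear in (a) and (b), and follows by substitution in rows 1--6, 8, 9 and 11. In (c) and in rows 12 and 13 the $F_i$ are linearly dependent, so they have a curve of common zeros on the threefold $X$. Rows 7 and 10 are checked where they arise.

\subsection{The dimension of $H$ is at most 2}
On any line or plane of $X$, either $t$ or $s$ is constant. So $\sigma$ is a conic whose plane is not in the Grassmannian. It is therefore a ruling of a smooth quadric $R$, and $\ell$ belongs to the other ruling. The restriction of $Q_i$ to $R$ has a double root on every line of $\sigma$. Hence it is zero, or is divisible by the square of an irreducible form of degree 1 on these lines. This is case (b).

\subsection{The dimension of $H$ is 3}
We may assume that $H$ is $w=0$ or $s=t$.

Let $H$ be $w=0$. Then $\sigma$ is an irreducible curve $\Phi(t,s)=0$, not of type $(1,1)$, so no $Q_i$ contains $\ell$. The form $\Phi$ divides each of the nonzero forms $F_i(t,s,0)$. Type $(2,2)$ therefore gives row 2. Otherwise, by duality, the type is $(1,2)$ and we may take $s=t^2$. As $Z=0$ and $\deg t\neq\deg s$, every $Q_i$ is secant. The set $N$ consists of the two roots of $f$. So one root of $g$ is a critical value $0$ or $\infty$, the other is some $c\neq0,\infty$, and $f$ is a multiple of $t^2-c$. Solving $L^2=fg$ on $\sigma$ gives row 1.

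Let $H$ be $s=t$. If some $Q_i$ is secant, we may write $\sigma$ as $w^2=h(t)$. Here $h$ is not a square, as $\sigma$ spans $H$. Thus $w\notin\C(t,s)$, and there is no tangent quadric. For each secant quadric, $F$ restricts on $H$ to the minimal polynomial $w^2-h$. This is row 3.

Otherwise some $Q_i$ is tangent, so that $C=\P^1$ and the type is $(1,1)$. As $\sigma$ is not a conic, $Z$ consists of two distinct points, and this leaves two possible flags. Put the flag of $Q_i$ at $(\infty,\infty)$. Then we may normalize $H$ to $ts=1$ and $\sigma$ to $w=t^2+s^2$. The quadrics with this flag form the first family of row 4. The symmetry $(t,s,w)\mapsto(1/t,1/s,w/ts)$ of $\sigma$ gives those with the other flag.

\subsection{The dimension of $H$ is 4}
Now no $Q_i$ contains $\ell$, and no two of the $F_i$ are proportional.

\begin{lemma}
If the $F_i$ are linearly dependent, then they belong to row $5$, $12$ or $13$.
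\end{lemma}

\begin{proof}
Let $\sum\lambda_iF_i=0$, where every $\lambda_i\ne0$. The coefficient of $w^2$ shows that the number of secant quadrics is three, two or zero.

If it is three, then $\sum\lambda_i=\sum\lambda_iL_i=0$. After a shift of $w$ we can write $L_i=\mu_iL$, with distinct $\mu_i$ and with $\lambda_i^{-1}=(\mu_i-\mu_j)(\mu_i-\mu_k)$. Since $\sum\lambda_i\mu_i^2=1$, the relation becomes $\sum\lambda_if_ig_i=L^2$. Rescaling the $f_i$ gives row 12.

If only $Q_3$ is tangent, put its flag at infinity. Then $F_3$ is a multiple of $F_1-F_2$, so we may take $L_1=1$ and $L_2=-1$. The coefficient of $t^2$ in $f_1g_1-f_2g_2$, as a polynomial in $s$, is a nonzero constant. Neither $g_i$ is constant, so we may take both $f_i$ monic of degree 2, and then $g_1-g_2$ is constant. The coefficient of $s^2$ now shows that the $g_i$ have degree 2 and that $f_1-f_2$ is constant. Affine changes of $t$ and $s$ give row 13.

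If all three are tangent, the coefficient of $w$ in $F_i$ is $l_i(t)k_i(s)$, where the linear forms $l_i,k_i$ vanish at $\tau_i,\pi_i$. From $\sum\lambda_il_ik_i=0$ we see that the $\tau_i$ all agree or the $\pi_i$ all agree; say the former. At $t=\tau_1$, each $F_i$ restricts to a nonzero multiple of $k_i^2$. Squares of up to three nonproportional linear forms are independent, so the $\pi_i$ agree as well. This is row 5.
\end{proof}

For the rest of the proof, the $F_i$ are linearly independent.

\begin{lemma}\label{L:six}
The degree of $\sigma$ is at most $6$, and some $Q_i$ is secant.
\end{lemma}

\begin{proof}
Counting $X$, the curve lies on four independent quadrics of $\P^4$. It lies on no reducible quadric, so these stay independent on a hyperplane. A general hyperplane section of $\sigma$ is in linearly general position, and seven such points impose independent conditions on the ten-dimensional space of quadratic forms on $\P^3$~\cite[Chapter~III]{ACGH}. Hence $\deg\sigma\le6$.

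Suppose that all three quadrics are tangent. If $Q_i$ and $Q_j$ have the same flag, placed at infinity, then $F_i-F_j$ is a polynomial of degree at most 2 in $t,s$. It defines the plane curve of Lemma~\ref{L:div}(ii), which is not a line. So $\deg\sigma=4$. If all three flags agree, then $F_1-F_2$ and $F_1-F_3$ are proportional, a contradiction. We show that they do agree.

If $Z=0$, this holds because $t$ and $s$ share at most one fibre. Otherwise write $t^*\tau_i=E_i+A_i$ and $s^*\pi_i=E_i+B_i$ with effective divisors, where $A_i$ and $B_i$ are disjoint. Then $Z=A_i+B_i$ and $\deg(E_i+Z)=\frac12\deg\sigma\le3$. The degrees of $A_i$ and $B_i$ do not depend on $i$, and by duality we may assume that $\deg A_i\le\deg B_i$. The nonzero divisor $B_i$ determines $\pi_i$, then $E_i$ and $A_i$, and then $\tau_i$.

If $A_i=0$, then $B_i=Z$ for all $i$. If the degrees are $1$ and $2$, then $E_i=0$ and $B_i$ is the only fibre of $s$ contained in $Z$. If both degrees are 1, then two of the $B_i$ coincide, so $\deg\sigma=4$. But then the type is $(1,1)$ and $\sigma$ lies in a hyperplane.
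\end{proof}

By Lemmas~\ref{L:six} and~\ref{L:div}, $Z=0$. The flag of a tangent quadric must therefore correspond to the unique common fibre of $t$ and $s$. In particular, all the quadrics are secant unless $\deg t=\deg s$. By duality we assume that $\deg t\le\deg s$.

\begin{lemma}
If $\deg s\ge4$, then the quadrics belong to row $10$.
\end{lemma}

\begin{proof}
All three are secant. In a general plane $s=\text{constant}$ of $X$, the $F_i$ define smooth conics with four common points. So $\sum\lambda_i(s)F_i=0$ for some nonconstant binary forms $\lambda_i$ with no common factor. The coefficient of $w^2$ gives $\sum\lambda_i=0$. Thus $\lambda_1$ and $\lambda_2$ are coprime, and
\[
F_1-F_3=\lambda_2G,\qquad F_2-F_3=-\lambda_1G
\]
for a polynomial $G$ vanishing on $\sigma$. The $\lambda_i$ are linear, for otherwise $G$ would involve $t$ alone. Choose coordinates with $\lambda_2=s_1$, $\lambda_1=-s_0$ and $L_3=0$. The coefficient of $w$ then gives $L_1=sl$ and $L_2=l$, with $l$ linear in $t$, and so
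\[
\textstyle\sum\lambda_if_ig_i=\sum\lambda_iL_i^2=-\lambda_1\lambda_2\lambda_3\,l^2 .
\]
If the $f_i$ were all proportional, then $l=0$, since they are not squares. Then $F_1-F_3$ would be a form in $t$ times a form in $s$, which cannot vanish on $\sigma$. So we may have numbered the quadrics so that $f_3$ is proportional to neither $f_1$ nor $f_2$.

Setting $s=0$ in $F_1-F_3$ now shows that $g_1$ and $g_3$ vanish at $0$. Likewise $g_2$ and $g_3$ vanish at $\infty$. The $F_i$ thus have the shape given in row 10, and the condition there says that $F_1-F_3=s(F_2-F_3)$.

Conversely, for the forms of row 10 and any fixed $t$, the line $G=0$ meets the conic $F_3=0$. This gives infinitely many common tangents.
\end{proof}

The remaining types are $(1,3)$, $(2,2)$, $(2,3)$ and $(3,3)$.

\subsection{The degree of $\sigma$ is 4}\label{S:quartic}
Here $\sigma$ is a rational normal quartic, so the linear forms on $\P^4$ are the binary quartics on $C=\P^1$.

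\medskip\noindent{\bf Type $(1,3)$.}
Let $\pi_1,\pi_2$ be the roots of $g$. The set $N$ has two points, and each fibre $s^*\pi_j$ has odd degree. So these fibres are defined by cubics $l_jm_j^2$, with $l_j,m_j$ linear in $t$ and $f$ proportional to $l_1l_2$. In particular, $\pi_1$ and $\pi_2$ are critical values of $s$.

Conversely, any two critical values give such coprime cubics. The bilinear forms restrict to the quartics $n_1l_1m_1^2+n_2l_2m_2^2$ with $n_j$ linear. The quartic $l_1m_1l_2m_2$ is not among them, for $l_1m_1$ would divide $n_2$ and $l_2m_2$ would divide $n_1$. It is therefore a multiple of some $w-L$, whose square on $\sigma$ is a multiple of $l_1l_2\,g$. This is row 7.

\medskip\noindent{\bf Type $(2,2)$.}
Two distinct pencils of binary quadratics share exactly one member. Put this common fibre at $t=s=\infty$. Then $(t,s)$ identifies $C$ with a conic
\[
q=t^2+\gamma ts+s^2+(\text{lower terms})=0 .
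\]
Suppose that $f$ and $g$ have distinct roots and that $t^*f+s^*g=2D$. The set $N$ is a union of unramified fibres of $t$, and also of $s$. There are three possibilities.
\begin{enumerate}
\item[(i)] $N$ is empty. Then $D$ is the sum of the ramification divisors of $t$ and $s$. It is cut out by $(\partial_tq)(\partial_sq)-2\gamma q$, which is bilinear.
\item[(ii)] $N$ has two points. Then it is the common fibre, and $D$ contains it. So $D$ is cut out by a combination of $1,t,s$, which is again bilinear.
\item[(iii)] $N$ has four points. Then $D=t^*f=s^*g$, so after scaling $q=f-g$. The divisor $D$ is cut out by $f$, which is not bilinear modulo $q$.
\end{enumerate}
As $\sigma$ spans $\P^4$, the form $w-L$ is not bilinear on $\sigma$, so a secant quadric is of kind (iii). Such a quadric exists by Lemma~\ref{L:six}. We may therefore take $q=t^2+s^2-1$ and $w=t^2$. Then $f=t^2-\lambda$ for every secant quadric, and every tangent quadric has its flag at infinity. This is row 6.

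\begin{rem}\label{R:row2}
The same analysis lists the quadrics of row 2 for irreducible $\Phi$. The secant ones form families $(w-\lambda L)^2=\lambda^2fg$, one for each choice of the roots of $f$ and $g$ such that $D$ \emph{is} cut out by a bilinear form $L$.

If $\Phi$ is singular, it is a conic $q$ in suitable coordinates. There is one family of kind (i). In the nodal case there are also four of kind (ii), where each of $f,g$ vanishes at infinity and at one critical value. The tangent quadrics are $w=\lambda q$.

If $\Phi$ is smooth, then $\mathsf T\not\sim\mathsf S$. This excludes tangent quadrics and forces $N$ to be empty. So $D=r_1+r_2+r_1'+r_2'$, with two ramification points of $t$ and two of $s$. The condition $D\sim\mathsf T+\mathsf S$ says that the 2-torsion classes $r_1-r_2$ and $r_1'-r_2'$ agree. This gives $6\cdot2=12$ families, the twelve conics found by computer in~\cite{MST}.
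\end{rem}

\section{Quintics and sextics}

\subsection{The type of $\sigma$ is $(2,3)$}
All three quadrics are secant. For each of them, $N$ is a union of unramified fibres of $t$, and it meets each of the two fibres in $s^*g$ in an odd number of points. So the fibres over the roots of $f$, and then of $g$, follow one of two patterns:
\begin{align}
&p_1+p_2,\quad 2r; && p_1+2r_1,\quad p_2+2r_2;\label{E:A}\\
&p_1+p_2,\quad p_3+p_4; && p_1+p_3+p_4,\quad p_2+2r_2.\label{E:B}
\end{align}

The fibre $p_1+p_2$ determines the quadric. Indeed, it determines the roots of $g$, hence the pattern, and in~\eqref{E:B} also the roots of $f$. For two quadrics of pattern~\eqref{E:A} with the same $p_1+p_2$, the bilinear form $L-L'$ vanishes on the divisor $p_1+p_2+r_1+r_2$. Since $s(p_1)\ne s(p_2)$, it factors as $l(t)k(s)$, where $l$ cuts out $p_1+p_2$. Then $k$ vanishes at both roots of $g$, so $L=L'$ and the quadrics agree.

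The three quadrics therefore have disjoint fibres $p_1+p_2$. In~\eqref{E:B}, the points $p_3$ and $p_4$ have the same image in $\sigma$, and they determine $p_1$. This can happen for at most one quadric. Otherwise a hyperplane through two such double points and two further points would cut six points on $C$.

It follows that $s$ has at least five critical values, so $C$ is not rational. A quintic spanning $\P^4$ has genus at most 1, and is smooth if it has genus 1. Hence $C$ is elliptic and~\eqref{E:B} does not occur.

Write $r^{(i)},r_{i1},r_{i2}$ for the points in~\eqref{E:A} belonging to $Q_i$. From $D\sim\mathsf T+\mathsf S$ we get
\[
r^{(i)}+r_{i1}+r_{i2}\sim\mathsf S .
\]
The six points $r_{ij}$ form the ramification divisor of $s$, whose class is $2\mathsf S$. So $\mathsf S\sim r^{(1)}+r^{(2)}+r^{(3)}$. The point $A\sim r^{(1)}+r^{(2)}-r^{(3)}$ then satisfies $2A\sim\mathsf T$ and $3A\sim\mathsf S$.

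Write $C$ as $y^2=(x-e_1)(x-e_2)(x-e_3)$, with origin $A$. Then $t$ is the projection from $A$, and $s$ is the projection from a point $O\notin C$. The $r^{(i)}$ are 2-torsion points with sum zero. For each $i$, the points $r^{(i)},r_{i1},r_{i2}$ are collinear, and the tangents at $r_{i1}$ and $r_{i2}$ are distinct and meet at $O$.

If we send the line $OA$ to infinity, then $t$ and $s$ become affine coordinates in the plane. The system $|\mathsf T+\mathsf S|$ is cut by the conics through $A$, which are spanned by $1,t,s,ts,t^2$. So we may take $w=t^2$.

\medskip\noindent{\bf Case 1: some $r^{(i)}$ is $A$.}
The reflection $y\mapsto-y$ exchanges $r_{i1}$ and $r_{i2}$, so it fixes $O$. We may take it to be $s\mapsto-s$, and then $C$ is $l(t)s^2=h(t)$ with $h$ a monic cubic. For each of the three quadrics the reflection exchanges $p_1$ and $p_2$, hence also $r_1$ and $r_2$, and so $r=A$. Thus, up to scalars, $g=s^2-c$ and $f=l(t)(t-\tau)$, where $h-cl=(t-r)^2(t-\tau)$ for a number $r$. By Lemma~\ref{L:div}(i), this is row 8.

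\medskip\noindent{\bf Case 2: no $r^{(i)}$ is $A$.}
Then we may assume that $r^{(i)}=(e_i,0)$. The chord through $r_{i1}$ and $r_{i2}$ is neither vertical nor horizontal, as either would force $O=A$. Write it as $y=\mu_i(x-e_i)$. The $x$-coordinates of $r_{i1}$ and $r_{i2}$ satisfy $(x-e_j)(x-e_k)=\mu_i^2(x-e_i)$. The tangent at such a point contains $(x_0,y_0)$ when
\[
2\mu_iy_0-2(x-e_j)(x-e_k)=(\mu_i^2+2x-e_j-e_k)(x_0-x).
\]
This holds identically in $x$ for the point given by
\[
2x_0=\mu_i^2+e_j+e_k,\qquad \mu_iy_0=(x_0-e_j)(x_0-e_k).
\]
That point is therefore $O$.

Translate so that $x_0=0$. Then $y_0\ne0$, since $O\notin C$. Eliminating $\mu_i$ gives $-y_0^2(e_j+e_k)=e_j^2e_k^2$. Put $a=-(e_1+e_2+e_3)$ and multiply by $e_i^2$. This shows that the $e_i$ are the three roots of $x^3+ax^2-(e_1e_2e_3/y_0)^2$, and hence that $y_0^2=e_1e_2e_3$. After scaling,
\[
C\colon\ y^2=x^3+ax^2-1,\qquad O=(0,1).
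\]
The coordinates $t=1/x$ and $s=(y-1)/x$ give the curve of row 9. On it, each of the three numbers $c=1/e_i$ satisfies
\[
(t+c)^2(s+2t-c)^2=(c^2-t^2)\bigl((s-c)^2+2/c\bigr).
\]
These are the three quadrics of row 9. There is no other inscribed quadric, since these use all six critical values of $s$.

\subsection{The type of $\sigma$ is $(3,3)$}
Two tangent quadrics would have the same flag, forcing $\deg\sigma=4$. So we may assume that $Q_1$ and $Q_2$ are secant.

\begin{lemma}
There are independent linear forms $x_0,\dots,x_3$ on $\P^4$ such that the $F_i$ span the restrictions to $X$ of the minors of
$\left(\begin{smallmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\end{smallmatrix}\right)$.
\end{lemma}

\begin{proof}
Take $F_1=w^2-ts$. The substitution $t=\xi\eta$, $s=\xi/\eta$, $w=\xi$ identifies an open subset of the surface $F_1=0$ with $(\C^*)^2$. There $\sigma$ is defined by an irreducible Laurent polynomial $\varphi$. Since $\deg t=\deg s=3$, each of $i-j$ and $i+j$ ranges over an interval of length exactly 3 on the monomials $\xi^i\eta^j$ of $\varphi$.

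The functions $F_2/w^2$ and $F_3/w^2$ are independent Laurent polynomials supported in $|i\pm j|\le2$, and both are divisible by $\varphi$. On the two quotients, each of $i-j$ and $i+j$ is confined to a fixed interval of length 1 with integer endpoints. Exactly two monomials satisfy these constraints, and their ratio is $\xi$ or $\eta$. The change $(s,w)\mapsto(1/s,w/s)$ exchanges $\xi$ and $\eta$. So, after multiplying $\varphi$ by a monomial, we may assume that $F_2/w^2$ and $F_3/w^2$ span $\langle\varphi,\eta\varphi\rangle$.

The support of $\varphi$ now satisfies $|i|+|j|\le2$ and $|i|+|j+1|\le2$. It is covered by the set $|i|+|j|\le1$ and its translate by $(0,-1)$. Hence $w\varphi=A+\eta^{-1}B$ for linear forms $A,B$ on $\P^4$. This gives $w^2\varphi=wA+sB$ and $w^2\eta\varphi=tA+wB$. So the span of the $F_i$ is the isomorphic image of the net $\mathcal N$ of minors of
\[
\begin{pmatrix}s&w&A\\ w&t&-B\end{pmatrix}.
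\]

No member of $\mathcal N$ is reducible, so no row and column operations produce a zero entry. A $2\times3$ matrix of linear forms on $\P^4$ with this property is equivalent to
\[
\begin{pmatrix}x_0&x_1&x_3\\x_1&x_2&x_4\end{pmatrix}\quad\text{or}\quad
\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\end{pmatrix},
\]
with independent forms $x_i$~\cite[Lecture~9]{Ha}. Every member of either net has rank at most 4. The only member of rank 3 in the first is $x_0x_2-x_1^2$.

In suitable coordinates, the quadratic forms on $\P^4$ that restrict to the form of a secant quadric are $w^2-\mu p_{02}p_{13}-(1-\mu)p_{03}p_{12}$. These have rank 3 or 5. So $Q_1$ and $Q_2$ give two members of $\mathcal N$ of rank 3, which excludes the first matrix.
\end{proof}

Thus $\sigma$ projects onto the twisted cubic $(x_0:x_1:x_2:x_3)=(1:x:x^2:x^3)$. The function $x$ on $C$ has degree at most 2, because $\deg\sigma=6$. Each secant $Q_i$ corresponds to a quadric cone over the twisted cubic with apex on it. Since $F_1$ does not vanish at the vertex of $X$, that vertex projects to a point $o$ off the twisted cubic. This point lies on a tangent or on a secant of the cubic.

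Suppose that $o$ lies on a tangent. We may take $o=(0:1:0:0)$, so that $x_0,x_2,x_3$ are bilinear and $x_1=w$. The cones not containing $o$ are
\[
(2w-\nu x_2-\nu^2x_3)^2-(x_2-\nu x_3)(4x_0-3\nu^2x_2-\nu^3x_3),\qquad \nu\in\C .
\]
So distinct secant quadrics give distinct reducible bilinear forms $x_2-\nu x_3$. If the pencil $\langle x_2,x_3\rangle$ had three reducible members, then all its members would be reducible, with a common factor. Then $x=x_3/x_2$ would be a fractional linear function of $t$ or of $s$, and would have degree 3. Hence $Q_3$ is tangent, and as $F_3$ has no term in $w^2$,
\[
F_3=\lambda(wx_3-x_2^2)+\mu(x_0x_3-wx_2).
\]
Put its flag at infinity, so that $\lambda x_3-\mu x_2=1$, and write the pencil as $\langle1,M\rangle$. Then $F_3=w-MM'-L$ for bilinear forms $M'$ and $L$. By Lemma~\ref{L:forms}(ii), $MM'$ has total degree 2 and involves both $t^2$ and $s^2$. So $M$ has total degree 1 and involves both $t$ and $s$. But then $1=t_0s_0$ is the only reducible member of the pencil, whereas $Q_1$ and $Q_2$ give two.

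So $o$ lies on a secant, and we may take $o=(1:0:0:1)$. The forms $L_0=x_3-x_0$, $L_1=x_2$ and $L_2=x_1$ are bilinear, and we may take $w=x_3+x_0$. This is the curve of row 11. On it,
\[
T_r=(x-r)^2(r^2x-1),\qquad r^2w-L_1-r^4L_2=(x^2-r^2)(r^2x-1).
\]
Thus the first equation of that row is the cone with apex $x=r^{-2}$. These are all the cones that miss $o$, so they include the secant $Q_i$. The second equation gives the members of $\mathcal N$ through $o$, so it includes any tangent $Q_i$. This completes the proof of Theorem~\ref{T:quadrics}.

\begin{rem}
For the first equation of row 11 to define a secant quadric, $T_r$ and $T_{-r}$ must have determinant zero as bilinear forms, and no common factor. For example, if $(L_0,L_1,L_2)=(2,\,t+s,\,ts)$, then $\det T_r=-(2r^6+1)$, and its six roots give three quadrics.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{C:degrees}]
In case (c), the third form does not vanish on the quadric surface $B=0$, so $\deg\sigma\le4$. A degree above 6 can therefore arise only in rows 12 and 13. There $\sigma$ is a component of the octic curve $F_1=F_2=0$, with $Q_1$ and $Q_2$ secant.

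A component of degree 7 would leave a line of multiplicity 1. That line lies in a plane of $X$ on which $t$ or $s$ is constant. On such a plane, each of $F_1$ and $F_2$ is a smooth conic or a double line. So both are the double of our line, whose multiplicity is then at least 2.

Degrees 1 and 2 occur in Theorem~\ref{T:spheres}. Degrees 3, 4 and 5 occur in rows 1, 6 and 9, the last with $a=0$. For distinct nonzero $c_1,c_2,c_3$, the three quadrics $w^2=(t^2-c_i)(s-c_j)(s-c_k)$ are inscribed in the irreducible sextic
\[
s=t^2,\qquad w^2=(s-c_1)(s-c_2)(s-c_3).
\]
Finally, the three quadrics
\[
(w-1)^2=(t^2-2)(s^2-2),\qquad (w+1)^2=(t^2+2)(s^2+2),\qquad w=t^2+s^2
\]
are inscribed in the curve $w=t^2+s^2$, $t^4+t^2s^2+s^4=3$. This plane quartic is smooth, so by Lemma~\ref{L:div}(ii) the curve is irreducible of degree 8.
\end{proof}

\end{document}
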